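# Big line or big convex polygon: a short proof with linear dependence on ℓ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $ES_\ell(n)$ be the least $N$ such that every $N$ points in the plane include $\ell$ collinear points or $n$ points in convex position. Conlon, Fox, He, Mubayi, Suk and Verstraëte proved that $ES_\ell(n)\le \ell^2\, 2^{n+O(\sqrt{n\log n})}$. We give a short proof from first principles, using only comparisons of slopes and the pigeonhole principle. It also improves the factor $\ell^2$ to $\ell$, which is the correct order.

## 1. Introduction

Points are in *convex position* if they are the vertices of a convex polygon, so no three of them are collinear. Logarithms are to base 2.

**Previous results.** The case $\ell=3$ is the problem of Erdős and Szekeres [4, 5], who proved $2^{n-2}<ES_3(n)\le\binom{2n-4}{n-2}+1$. Suk [9] showed that $ES_3(n)=2^{n+o(n)}$. The error term in the exponent was reduced to $O(\sqrt{n\log n})$ by Holmsen, Mojarrad, Pach and Tardos [6], and recently to $O(n^{1/3})$ by Hu, Shao and Shen [7].

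For general $\ell$, Abel et al. [1] showed that $ES_\ell(n)=O(\ell\cdot ES_3(n)^2)$. The main theorem of Conlon, Fox, He, Mubayi, Suk and Verstraëte [3] is
$$ES_\ell(n)\le \ell^2\cdot 2^{n+C\sqrt{n\log n}}\qquad(\ell,n\ge3)$$
for an absolute constant $C$. They also gave the lower bound $(3\ell-1)2^{n-5}$ and asked for the correct dependence on $\ell$.

**What is new.** We give a simpler proof of a stronger statement.

**Theorem 1.** *For all $\ell,n\ge 3$,*
$$ES_\ell(n)<\ell\cdot 2^{\,n+15\sqrt{n\log n}}.$$

Together with the lower bound, this gives $ES_\ell(n)=\ell\cdot2^{n+o(n)}$ uniformly in $\ell$.

The proof in [3] uses Beck's theorem, simplicial partitions, a probabilistic deletion argument, a positive-fraction cups–caps theorem, Dilworth's theorem, and cups and caps relative to a convex set. Our proof uses none of these and quotes no other result. It is all in Section 2.

**Sources of the ideas.** Encoding points by monotone sequences of cup lengths is a known way to prove the cups–caps theorem; see Moshkovitz and Shapira [8], and also [2, 3, 7]. The strategy of splicing chains along a common tangent, and iterating, is due to Hu, Shao and Shen [7], who work in general position. Lemmas 4 and 5 below adapt their geometric reduction.

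The new ingredient is Lemma 2, a rounded encoding that is unaffected by collinear points. It does two jobs:

- With $d=1$, it replaces the use of Beck's theorem in [3].
- With $d$ large, it replaces the path selection theorem, which is the longest part of [7] and is not needed for the error term in Theorem 1.

The iteration does not involve $\ell$, so we pay the factor $\ell$ only once.

Sections 3 and 4 are supplements and are not used for Theorem 1. Section 3 gives a short derivation of the lower bound. Section 4 shows that quoting the path selection theorem improves the error term to $O(n^{1/3})$ for every $\ell$.

## 2. Proof of Theorem 1

Fix a nonempty finite set $P$ with no $\ell$ collinear points and no $n$ points in convex position. Rotate it so that its $x$-coordinates are distinct, and write $p<q$ if $p$ is to the left of $q$.

A *cup* is a path $p_0<\dots<p_m$ whose edge slopes strictly increase, and a *cap* is one whose edge slopes strictly decrease. Its *length* is $m\ge0$. For a nonempty set $X$, let $a(X)$ and $b(X)$ be the greatest lengths of a cup and of a cap in $X$. For $X\subseteq P$, both are at most $n-2$.

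A cup and a cap in $P$ with the same two endpoints have total length less than $n$. Indeed, unless they are the same single edge, they bound a convex polygon.

In Lemmas 2–5, $X$ is a nonempty subset of $P$, $a=a(X)$, $b=b(X)$, and $d>0$ is real. For $p\in X$ and $t\in[-\infty,\infty)$, put
$$u_p(t)=\text{the greatest length of a cup in $X$ that ends at $p$ and has all slopes}\le t .$$
This is a nondecreasing function of $t$ with values in $\{0,\dots,a\}$. Call $T\subseteq X$ *$d$-good for cups* if
$$u_q(t)<u_p(t)+d\quad\text{whenever $p<q$ are in $T$ and $t$ is the slope of $pq$.}$$
Reflection in the $x$-axis exchanges cups and caps. This gives the mirror notion *$d$-good for caps*, and mirror versions of the lemmas.

**Lemma 2 (colouring).** *$X$ can be partitioned into at most $\binom{\lfloor a/d\rfloor+b}{b}$ sets that are $d$-good for cups.*

*Proof.* For $1\le j\le b$, let $t_j(p)$ be the largest last slope of a cap of length $j$ in $X$ ending at $p$, or $-\infty$ if there is no such cap. Deleting the first edge of a cap shows that $t_j(p)\ge t_{j+1}(p)$. So the numbers $h_j(p)=u_p(t_j(p))$ satisfy
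$$a\ge h_1(p)\ge\dots\ge h_b(p)\ge0 .$$
Colour $p$ by the nonincreasing sequence $(\lfloor h_j(p)/d\rfloor)_{j=1}^b$. There are at most $\binom{\lfloor a/d\rfloor+b}{b}$ colours.

Let $p<q$, let $t$ be the slope of $pq$, and let $j$ be the greatest length of a cap in $X$ with last edge $pq$. Then $t\le t_j(q)$. Also $t_j(p)\le t$, since otherwise $pq$ would extend a cap of length $j$ ending at $p$. Hence
$$u_q(t)-u_p(t)\le h_j(q)-h_j(p). \tag{1}$$
The right side is less than $d$ if $p$ and $q$ have the same colour. ∎

The next lemma is the only place where we use the bound on collinear points.

**Lemma 3 (cups and caps).** *A set that is $1$-good for cups has at most $(n-1)\ell$ points. Consequently $|X|\le(n-1)\ell\cdot2^{a+b}$.*

*Proof.* Let $p$ be the leftmost point of the set, $q$ any other point of it, and $t$ the slope of $pq$. The edge $pq$ extends every cup that ends at $p$ and has all slopes less than $t$. Therefore
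$$u_p(t')<u_q(t)\le u_p(t)\quad\text{for all }t'<t,$$
so $u_p$ jumps at $t$. As $u_p$ has at most $a$ jumps, the points $q$ lie on at most $a$ lines through $p$. The set thus has at most $1+a(\ell-2)\le(n-1)\ell$ points. The second claim follows from Lemma 2 with $d=1$. ∎

**Lemma 4 (splicing).** *Let $T$ be $d$-good for cups. Let $C,C'$ be cups in $T$ of lengths $m,m'$, with $C$ entirely to the left of $C'$. Then some cup in $T$ from the first point of $C$ to the last point of $C'$ has length greater than $m+m'-a-d$.*

*Proof.* Let $pq$ be the edge of the lower convex hull of $C\cup C'$ with $p\in C$ and $q\in C'$, and let $t$ be its slope. All points of $C\cup C'$ lie on or above the line $pq$, and those to the left of $p$ or to the right of $q$ lie strictly above it. So we obtain a cup by following $C$ up to $p$, then the edge $pq$, and then $C'$ from $q$ on. We count the discarded edges.

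The discarded part of $C'$ ends at $q$ and has all slopes at most $t$. Its length is therefore at most $u_q(t)$.

The discarded part of $C$ starts at $p$ and has all slopes at least $t$. Append it to a cup attaining $u_p(t)$. The result is a cup in $X$, after omitting $p$ if two edges of equal slope meet there. So this part has length at most $a+1-u_p(t)$.

Since we also gained the edge $pq$, the net loss is at most $a+u_q(t)-u_p(t)<a+d$. ∎

For real $e\ge0$, define
$$f(e)=\max\{|Y| : \emptyset\ne Y\subseteq P,\ a(Y)+b(Y)\le n+e\}.$$
Then $f(e)=|P|$ for $e\ge n$, and Lemma 3 gives
$$f(e)\le (n-1)\ell\cdot 2^{n+e}. \tag{2}$$

**Lemma 5.** *If $a+b\le n+4d$ and $T\subseteq X$ is $d$-good for both cups and caps, then $|T|<2n\,f(3d)$.*

*Proof.* Otherwise, split $T$ by a vertical line into a left part $L$ and a right part $R$, each with at least $n f(3d)$ points.

Label each point of $L$ by the greatest length of a cup in $L$ starting there. There are fewer than $n$ labels, so some label $i$ is shared by a set $Y$ of more than $f(3d)$ points. Since $a(Y)\le i$, the definition of $f$ gives $i+b(Y)>n+3d$. Thus the first point of a longest cap in $Y$ starts a cup and a cap in $L$ of total length greater than $n+3d$.

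Symmetrically, some point of $R$ ends a cup and a cap in $R$ of total length greater than $n+3d$.

Splice the two cups by Lemma 4, and the two caps by its mirror version. We obtain a cup and a cap with the same two endpoints and total length greater than
$$2(n+3d)-(a+d)-(b+d)\ge n,$$
a contradiction. ∎

*Proof of Theorem 1.* Let $0<d\le n$, and let $X$ attain $f(4d)$. The partition in Lemma 2 has at most $(b+1)^{\lfloor a/d\rfloor}\le n^{n/d}$ parts, and its mirror version also has at most $n^{n/d}$ parts. Applying Lemma 5 to each part of their common refinement gives
$$f(4d)\le n^{2n/d}\cdot 2n\,f(3d)\le n^{4n/d}f(3d).$$
The inequality $f(4d)\le n^{4n/d}f(3d)$ also holds for $d>n$, since then $f(4d)=f(3d)=|P|$.

Apply it successively with $d,\ \frac43d,\ (\frac43)^2d,\dots$. The exponents of $n$ sum to at most $16n/d$, so (2) yields
$$|P|\le n^{16n/d}f(3d)\le(n-1)\ell\cdot2^{\,n+3d+16(n\log n)/d}.$$
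Take $d=2\sqrt{n\log n}$. Since $P$ was arbitrary and $n<2^{\sqrt{n\log n}}$,
$$ES_\ell(n)\le n\ell\cdot2^{\,n+14\sqrt{n\log n}}<\ell\cdot2^{\,n+15\sqrt{n\log n}}.\qquad∎$$

## 3. The lower bound

For completeness we also prove the lower bound of [3]. The construction is essentially that of [5] and [3], arranged as a doubling process so that no binomial sums are needed.

**Theorem 6** ([3]). *For $\ell\ge3$ and $n\ge5$, we have $ES_\ell(n)\ge(3\ell-1)2^{n-5}+1$.*

In [3] this is stated for all $n\ge3$. It holds for $n=3$ because $ES_\ell(3)=\ell$. It fails for $n=4$ and $\ell\ge5$, because $ES_\ell(4)\le\max\{7,\ell+2\}$ by [1, Section 4].

*Proof.* All sets below have distinct $x$-coordinates and no $\ell$ collinear points. A convex polygon in a set $X$ has at most $a(X)+b(X)$ vertices.

Form $A\oplus B$ by placing a translate of $B$ to the right of $A$, so high that every slope between the two parts exceeds every slope within either part. This creates no new collinear triple. A cup meeting both parts has only one point in $B$, and a cap meeting both has only one point in $A$. Hence
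$$a(A\oplus B)\le\max\{a(A)+1,\,a(B)\},\qquad b(A\oplus B)\le\max\{b(A),\,b(B)+1\},$$
and a convex polygon with vertices in both parts has at most $a(A)+b(B)+2$ vertices.

Call a sequence of sets $X_0,\dots,X_r$ a *row of order $r$* if $a(X_i)\le i$ and $b(X_i)\le r-i$ for all $i$. Rows have two properties.

* The sequence $X_0,\ X_0\oplus X_1,\ \dots,\ X_{r-1}\oplus X_r,\ X_r$ is a row of order $r+1$ with twice as many points.
* Put $Z_0=X_0$ and $Z_i=Z_{i-1}\oplus X_i$. By induction, $a(Z_i)\le i$ and every convex polygon in $Z_i$ has at most $(i-1)+(r-i)+2=r+1$ vertices. So $ES_\ell(r+2)>\sum_i|X_i|$.

Let $O$ be a single point and let $I$ consist of $\ell-1$ points on a horizontal line. Let $V=\{(\pm j,j):1\le j\le\ell-1\}$, so that $a(V)\le3$ and $b(V)=1$. Let $\Lambda$ be the reflection of $V$ in the $x$-axis. Then
$$O,\quad \Lambda,\quad (O\oplus I)\oplus(I\oplus O),\quad V,\quad O$$
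is a row of order 4 with $6\ell-2$ points. Doubling it $n-6$ times proves the theorem for $n\ge6$. For $n=5$, the set $\Lambda\oplus V$ has $4\ell-4\ge3\ell-1$ points and no convex pentagon. ∎

## 4. A sharper error term

This section depends on one outside result. A *lattice path* starts at $(0,0)$ and takes unit steps east or north. A family of paths has *width at most $w$* if $|(x-y)-(x'-y')|\le w$ whenever $(x,y)$ and $(x',y')$ are vertices of paths in the family with $x>x'$ and $y<y'$.

**Path selection theorem** ([7, Theorem 4]). *There is an absolute constant $C$ with the following property. Let $D\ge1$ be a power of two and let $1\le s\le2D^3$. Every nonempty family $\Omega$ of at least $2^{s-32D}$ lattice paths of length $s$ has a subfamily of width at most $3D$ and size at least $|\Omega|/K$, where $K=2^{C(\sqrt{s/D}+\log(D+1))}$.*

**Theorem 7.** *For all $\ell,n\ge3$, we have $ES_\ell(n)\le\ell\cdot2^{n+O(n^{1/3})}$, with an absolute implied constant.*

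*Proof.* Keep the notation of Section 2. Let $8n^{1/3}\le d\le n$, let $X$ attain $f(4d)$, and put $s=a+b$. Choose a power of two $D$ with $d/8\le D<d/4$. Then $s\le2n\le2D^3$ and $s-32D\le n$.

Assign to $p\in X$ the lattice path from $(0,0)$ to $(b,a)$ whose $j$th east step has ordinate $a-h_j(p)$. Suppose the paths of $p$ and $q$ belong to a family of width at most $3D$, and $h_j(q)>h_j(p)$. Comparing the vertices $(j,a-h_j(q))$ and $(j-1,a-h_j(p))$ gives $h_j(q)-h_j(p)<3D<d$. So by (1), the points whose paths belong to such a family form a set that is $d$-good for cups.

Use the path selection theorem to remove such families one at a time, until at most $2^n$ paths remain. This takes $O(nK)$ steps, since there are at most $2^{2n}$ paths initially and each step removes at least a $1/K$ fraction. Points with the same path form a $1$-good set by (1). Hence, by Lemma 3, at most $n\ell2^n$ points remain.

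Do the same for caps, take the common refinement, and apply Lemma 5. This gives
$$f(4d)\le 2n\ell\,2^n+n^{O(1)}2^{O(\sqrt{n/d})}f(3d).$$
Thus $g(e)=f(e)+n\ell2^n$ satisfies $g(4d)\le n^{O(1)}2^{O(\sqrt{n/d})}g(3d)$. Iterate as before, starting at $d=8n^{1/3}$ and stopping once $d>n$. There are $O(\log n)$ steps, and the terms $\sqrt{n/d}$ form a geometric series with sum $O(n^{1/3})$. By (2),
$$|P|\le2^{O(\log^2n+n^{1/3})}\,g(24n^{1/3})\le\ell\cdot2^{n+O(n^{1/3})}.\qquad∎$$
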